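\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Optimal control of a viscous fractional Cahn--Hilliard system\\ without the global boundedness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Colli, Gilardi and Sprekels derived first-order optimality conditions for a viscous Cahn--Hilliard system with spectral fractional operators $A^{2r}$ and $B^{2\sigma}$. They postulated that the states stay in a compact subset of the domain of the potential, and they required the controls to be $H^1$ in time. We decide when this postulate is true for Dirichlet and Neumann Laplacians in three dimensions. For potentials defined on the whole line it holds for all $r,\sigma>0$, however fast the potential grows. For the logarithmic potential it holds for all $r>0$ if $\sigma\le1/2$. In these cases bounded controls suffice, the control-to-state operator is continuously differentiable, and the optimality conditions follow. The threshold is sharp: for every $\sigma>1/2$, a logarithmic state starting from zero can reach a pure phase, differentiability can fail, and an optimal control can violate the usual optimality system. In that range we prove an optimality system that holds off the contact set.
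\end{abstract}

\section{Introduction}

Fix a bounded, connected, smooth domain $\Omega\subset\R^3$ and a time $T>0$. We write $Q=\Omega\times(0,T)$ and $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The subject of this paper is the following problem.

\medskip\noindent\textbf{(CP)} Minimize
\begin{equation}\label{cost}
\J(y,u)=\frac{\alpha_1}2\|y(T)-y_\Omega\|^2+\frac{\alpha_2}2\int_Q|y-y_Q|^2+\frac{\alpha_3}2\int_Q|u|^2
\end{equation}
among the controls $u$ in a convex set $\uad$, where
\begin{equation}\label{state}
\dt y+A^{2r}\mu=0,\qquad \tau\dt y+B^{2\sigma}y+f'(y)=\mu+u,\qquad y(0)=y_0 .
\end{equation}
The powers of $A$ and $B$ are spectral ones, and we assume:

\medskip\noindent\textbf{(A1)} $r,\sigma,\tau>0$. Each of $A$, $B$ is $-\Delta$ with zero Dirichlet or zero Neumann boundary condition. If $A$ is the Neumann operator, the constants belong to $\dom B^\sigma$.

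\medskip
The potential $f$ is smooth on an interval $D$, which is either $\R$ or $(-1,1)$. The model cases are
\[
f_{\rm reg}(s)=\tfrac14(s^2-1)^2,\qquad f_{\log}(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)-c_1s^2 .
\]

Problem (CP) was introduced by Colli, Gilardi and Sprekels \cite{CGS}, on the basis of their well-posedness theory \cite{CGSwp}. Their main theorem is a first-order necessary condition in terms of an adjoint state. It is stated for abstract operators and rests on the following hypothesis.

\medskip\noindent\textbf{(GB)} For every bounded set of controls, the associated states $y$ take their values in a fixed compact subinterval of $D$.

\medskip\noindent
They verify (GB), with $B=-\Delta$, in three situations:
\begin{itemize}
\item potentials of logarithmic type, with $\sigma=1/2$ and $\dom A^{2r}\subset L^\infty(\Omega)$ (which is ensured by $r>3/8$);
\item $D=\R$ and $\sigma>3/4$;
\item $D=\R$ and $\sigma>9/20$, with Dirichlet conditions and $f'$ of at most cubic growth.
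\end{itemize}
They also assume $\dom B^\sigma\subset L^4(\Omega)$, that is, $\sigma\ge3/8$, and they take the controls in $H^1(0,T;H)\cap L^\infty(Q)$, regarding the time regularity as unavoidable.

We determine the range in which (GB) and its consequences are true.
\begin{enumerate}
\item If $D=\R$, then (GB) holds for all $r,\sigma>0$, with no upper bound on the growth of $f$. If $D=(-1,1)$, it holds for all $r>0$ and $\sigma\le1/2$ (Theorem~\ref{GB}).
\item In these cases the control-to-state operator is of class $C^1$ and the optimality conditions hold (Theorems~\ref{Diff} and~\ref{NC}). No embedding into $L^4(\Omega)$ is needed. The control space is $L^\infty(Q)$, unless the singularity of $f'$ is weaker than logarithmic, in which case we keep the space of \cite{CGS}.
\item If $f=f_{\log}$ and $\sigma>1/2$, then (GB) and differentiability fail in every domain and for all $r,\tau,T$. The optimality conditions fail as well, for a suitable convex set $\uad$ (Theorem~\ref{Counter}). They remain true if the adjoint equation is imposed only off the set $\{|y|=1\}$ (Theorem~\ref{NCweak}).
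\end{enumerate}
As in \cite{CGS}, the nonviscous case $\tau=0$ is not treated.

We comment on related work. The deep quench analysis of \cite{CGSdq} builds on \cite{CGS} and inherits its restrictions; see also the survey \cite{CGSsurvey}. For $r=\sigma=1/2$, Colli, Sprekels and Tr\"oltzsch \cite{CST} admit controls in $L^\infty(Q)$, but these act through an ordinary differential equation, so that the forcing in \eqref{state} is again $H^1$ in time. Without viscosity, separation from the pure phases is known for several two-dimensional models \cite{GGG} and for the three-dimensional nonlocal equation with an integrable kernel \cite{Poiatti}. Bonfoh, Grasselli and Schimperna \cite{BGS} study the regularity of the nonviscous system with two spectral powers and leave separation open.

Several of our tools are borrowed. Testing the fractional equation with the Laplacian is also used in \cite{BGS}. Lemma~\ref{Slope} is in the spirit of the interpolation classes of D.~Br\'ezis \cite{DBrezis}. The loss of differentiability on a contact set of positive capacity is familiar from Mignot's work on obstacle problems \cite{Mignot}. The points that we believe to be new are the use of Lemma~\ref{Slope} to rule out contact on sets of positive measure, the absorption argument for Theorem~\ref{GB}, and the construction in Section~\ref{SecCounter}.

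Section~\ref{SecAux} collects linear estimates, and Section~\ref{SecState} proves (GB). Sections~\ref{SecDiff} and~\ref{SecOpt} deal with differentiability and with the control problem. Section~\ref{SecCounter} contains the counterexample. The norm of $L^m(\Omega)$ is denoted by $\|\cdot\|_m$, and $C$ is a constant that may change from line to line.

\section{Fractional powers and preliminary estimates}\label{SecAux}

We give $V_A^\rho=\dom A^\rho$ and $V_B^\rho=\dom B^\rho$ their graph norms, and set
\[
V=V_B^\sigma,\qquad L=B^{2\sigma},\qquad H_0=(\ker A)^\perp,\qquad V_0=V\cap H_0 .
\]
The space $\ker A$ is trivial or consists of the constants. Let $P$ be the orthogonal projection onto $H_0$. By (A1), $PV=V_0$, so $V_0$ is dense in $H_0$. Put
\[
K=(A^{2r}|_{H_0})^{-1}P,\qquad M=\tau I+K,\qquad R=(I+\tau A^{2r})^{-1}=M^{-1}K+(I-P).
\]
Then $(Mv,w)$ is an equivalent inner product on $H$, whose norm we denote by $|\cdot|_M$.

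We use the following standard facts.
\begin{itemize}
\item[(F1)] $V_B^\rho\subset H^{2\rho}(\Omega)$. Hence $V_B^\rho$ embeds compactly in $C(\overline\Omega)$ if $\rho>3/4$. The eigenfunctions of $B$ are bounded, so $V\cap L^\infty(\Omega)$ is dense in $V$.
\item[(F2)] $\|e^{-tA}Pv\|_{m_2}\le Ct^{-\frac32(\frac1{m_1}-\frac1{m_2})}e^{-ct}\|v\|_{m_1}$ for $1\le m_1\le m_2\le\infty$, with $c>0$ \cite{Davies}.
\item[(F3)] For $0<\kappa\le1$, the semigroups $e^{-tA^\kappa}$ and $e^{-tB^\kappa}$ are symmetric and sub-Markovian, by subordination. They are therefore bounded analytic on $L^m(\Omega)$ for $1<m<\infty$ \cite{Davies}.
\item[(F4)] If $1<m<\infty$ and $0<2\eps<1/m$, the domain of $(I-\Delta)^\eps$ in $L^m(\Omega)$ is the Bessel potential space $H^{2\eps,m}(\Omega)$ for both boundary conditions \cite{Seeley}.
\end{itemize}

If $j:\R\to\R$ is Lipschitz and nondecreasing with $j(0)=0$, then
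\begin{equation}\label{angle}
(B^\kappa v,j(v))\ge0\qquad\text{for }v\in V_B^\kappa,\quad0<\kappa\le1
\end{equation}
(cf.\ \cite{BS}). Indeed, let $\hat\jmath$ be the primitive of $j$ that vanishes at $0$, and let $v_t=e^{-tB^\kappa}v$. Convexity, Jensen's inequality and (F3) give $(v-v_t,j(v))\ge\int_\Omega(\hat\jmath(v)-\hat\jmath(v_t))\ge0$. Now divide by $t$ and let $t\to0$.

By (F2) and the formula
\begin{equation}\label{Kformula}
K=\frac1{\Gamma(2r)}\int_0^\infty t^{2r-1}e^{-tA}P\,dt,
\end{equation}
$K$ is bounded on $L^\infty(\Omega)$, and $K^n$ maps $H$ into $L^\infty(\Omega)$ for large $n$. The identity $M^{-1}=\tau^{-1}\sum_{i<n}(-K/\tau)^i+(-K/\tau)^nM^{-1}$ then shows that $M^{-1}$ is bounded on $L^\infty(\Omega)$.

\begin{lemma}\label{Smooth}
Let $\sigma\le1/2$. There are $\gamma\in(0,1)$ and $p_0\in[2,\infty)$ such that, for $t>0$,
\[
\|Rv\|_\infty\le C\|v\|_{p_0},\qquad \|RLe^{-tL}v\|_\infty\le Ct^{\gamma-1}\|v\|_{p_0},\qquad \|RLe^{-tL}v\|\le Ct^{\gamma-1}\|v\| .
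\]
\end{lemma}

\begin{proof}
Choose $0<\eps<\min\{1/4,2\sigma,r\}$ and $p_0\ge2$ with $3/(2p_0)<r$. By (F2) and (F3),
\[
\|(I+A)^\eps e^{-tA}Pv\|_\infty\le Ct^{-3/(2p_0)}(1+t^{-\eps})e^{-ct/2}\|v\|_{p_0}.
\]
Inserting this in \eqref{Kformula} and using $R=M^{-1}K+(I-P)$, we obtain $\|Rv\|_\infty\le C\|(I+A)^{-\eps}v\|_{p_0}$. The spectral theorem gives $\|Rv\|\le C\|(I+A)^{-\eps}v\|$.

By (F4), $(I+B)^\eps(I+A)^{-\eps}$ is bounded on $L^{p_0'}(\Omega)$ and on $H$. By duality, $A$ may be replaced by $B$ on the right-hand sides of both estimates. This proves the first assertion. For the other two, set $\gamma=\eps/(2\sigma)$ and write
\[
(I+B)^{-\eps}Le^{-tL}=\bigl[(I+B)^{-\eps}B^\eps\bigr]L^{1-\gamma}e^{-tL}.
\]
On $L^{p_0}(\Omega)$ and on $H$, the bracket is bounded and, by (F3), the last factor has norm at most $Ct^{\gamma-1}$.
\end{proof}

\begin{lemma}\label{Mu}
Let $\sigma\le1/2$ and $0<T'\le T$. Suppose that $y\in H^1(0,T';H)\cap L^2(0,T';V_B^{2\sigma})$ and $\mu\in L^2(0,T';V_A^{2r})$ satisfy
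\[
\dt y+A^{2r}\mu=0,\qquad\tau\dt y+Ly=\mu+F,
\]
where $y(0)$ and $F$ are bounded. Then, with $C$ independent of $T'$,
\begin{equation}\label{mubound}
\|\mu(t)\|_\infty\le C\bigl(t^{\gamma-1}\|y(0)\|_\infty+\|F\|_{L^\infty(0,T';L^{p_0}(\Omega))}\bigr)\quad\text{for a.e. }t\in(0,T').
\end{equation}
\end{lemma}

\begin{proof}
Eliminating $\dt y$ gives $\mu=R(Ly-F)$. By Duhamel's formula, $\mu=\mu_0+\mathcal T\mu$, where
\[
\mathcal Tv(t)=\frac1\tau\int_0^tRLe^{-(t-s)L/\tau}v(s)\,ds,\qquad \mu_0=RLe^{-tL/\tau}y(0)-RF+\mathcal TF .
\]
By Lemma~\ref{Smooth}, $\mu_0$ satisfies \eqref{mubound}. Moreover, both in $H$ and in $L^\infty(\Omega)$, the kernel of $\mathcal T^n$ has norm at most $C^n(t-s)^{n\gamma-1}/\Gamma(n\gamma)$. The bound in $H$ shows that $\mu=\sum_{n\ge0}\mathcal T^n\mu_0$, and the bound in $L^\infty(\Omega)$ then gives \eqref{mubound}.
\end{proof}

Finally, we recall some results from \cite[Ch.~III]{Brezis}. Let $\Psi$ be proper, convex and lower semicontinuous on a Hilbert space with norm $|\cdot|$. Let $\G$ be its subdifferential, $\G^0$ the minimal section, and $\Sigma(t)$ the contraction semigroup generated by $-\G$.

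If $\Psi(y_0)<\infty$ and $h$ is square integrable, then $y'+\G y\ni h$, $y(0)=y_0$, has a unique solution of class $H^1$, and $\frac d{dt}\Psi(y)=(h-y',y')$. A Lipschitz function of $y$ may be added to $h$. If $y_0\in\dom\G$ and $h$ is of class $W^{1,1}$, then $y(t)\in\dom\G$ for every $t$. Moreover, for $v\in\dom\G$ and $w\in\overline{\dom\G}$,
\begin{gather}
|y(t)-\Sigma(\delta)y(t-\delta)|\le\int_{t-\delta}^t|h|,\qquad\Bigl|\frac d{dt}\Sigma(t)v\Bigr|\le|\G^0v|,\label{B1}\\
|\G^0\Sigma(t)w|\le|\G^0v|+t^{-1}|w-v| .\label{B2}
\end{gather}

\section{Assumptions and boundedness of the state}\label{SecState}

The remaining assumptions are as follows.

\medskip\noindent\textbf{(A2)} $f=f_1+f_2$. The function $f_1\in C^2(D)$ is convex with $f_1(0)=f_1'(0)=0$, and $f_2\in C^2(\R)$ has a bounded second derivative. If $D=\R$, then $\liminf_{|s|\to\infty}f(s)/s^2>0$. If $D=(-1,1)$, then $f_1'(s)\to\pm\infty$ as $s\to\pm1$; in this case $f_1$ is extended by its limits at $\pm1$ and by $+\infty$ outside $[-1,1]$.

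\medskip\noindent\textbf{(A3)} $y_0\in V_B^{2\sigma}$ takes its values in a compact subset of $D$.

\medskip\noindent
The last requirement is necessary for (GB). The control space is $\X=L^\infty(Q)$, with one exception. If $D=(-1,1)$, $\sigma\le1/2$, and the condition
\begin{equation}\label{log}
\liminf_{|s|\to1}\frac{|f_1'(s)|}{|\ln(1-|s|)|}>0
\end{equation}
fails, we take $\X=H^1(0,T;H)\cap L^\infty(Q)$. Note that $f_{\log}$ satisfies \eqref{log}.

\medskip\noindent\textbf{(A4)} $\alpha_i\ge0$, $y_\Omega\in H$ and $y_Q\in L^2(Q)$. The set $\uad$ is nonempty, convex, bounded in $\X$ and closed in $L^2(Q)$.

\medskip\noindent
This covers the admissible set of \cite{CGS}. From now on (A1)--(A4) are in force.

Let $\Psi_0(v)=\frac12\|B^\sigma v\|^2+\int_\Omega f_1(v)$ for $v\in V$, and $\Psi_0=+\infty$ on $H\setminus V$. Let $\Psi$ equal $\Psi_0$ on $y_0+H_0$ and $+\infty$ elsewhere. The \emph{state} $y=S(u)$ is the solution of
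\begin{equation}\label{flow}
M\dt y+\partial\Psi(y)\ni u-f_2'(y),\qquad y(0)=y_0 .
\end{equation}
This agrees with the notion in \cite{CGS}. The two variational relations used there say that $\dt y\in H_0$, $\mu+K\dt y\in\ker A$ and $\mu+u-\tau\dt y-f_2'(y)\in\partial\Psi_0(y)$, and these imply \eqref{flow}. The operator $\G=M^{-1}\partial\Psi$ is the subdifferential of $\Psi$ for the norm $|\cdot|_M$.

\begin{proposition}\label{WP}
Every $u\in L^2(Q)$ has a unique state. The map $S$ sends bounded subsets of $L^2(Q)$ to bounded subsets of $H^1(0,T;H)\cap L^\infty(0,T;V)$, and
\begin{equation}\label{Lip}
\|S(u_1)-S(u_2)\|_{C([0,T];H)\cap L^2(0,T;V)}\le C\|u_1-u_2\|_{L^2(0,T;V^*)} .
\end{equation}
If $u_n\rightharpoonup u$ in $L^2(Q)$, then $S(u_n)\to S(u)$ in $C([0,T];H)$.
\end{proposition}

\begin{proof}
Existence and uniqueness were recalled above; they need only $\Psi(y_0)<\infty$ and the Lipschitz continuity of $f_2'$. For $g_i\in\partial\Psi(v_i)$ we have $(g_1-g_2,v_1-v_2)\ge\|B^\sigma(v_1-v_2)\|^2$, so Gronwall's lemma gives \eqref{Lip}. Since $y_0$ is the state of the control $Ly_0+f'(y_0)$, this bounds $y$ in $C([0,T];H)$. The remaining bounds follow from $|\dt y|_M^2+\frac d{dt}\Psi(y)=(u-f_2'(y),\dt y)$.

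The states $S(u_n)$ are relatively compact in $C([0,T];H)$ by \cite[Cor.~4]{Simon}. Their limit is identified by lower semicontinuity in the following equivalent form of \eqref{flow}:
\begin{equation}\label{VIstate}
\int_0^T\bigl[(M\dt y+f_2'(y)-u,\,y-v)+\Psi(y)-\Psi(v)\bigr]\,dt\le0\qquad\forall v\in L^2(Q).\qedhere
\end{equation}
\end{proof}

A function is called \emph{separated} if its values lie in a compact subset of $D$. We set
\[
\theta=\min\{2\sigma,\ \sigma+\tfrac12\},
\]
so that $\theta>3/4$ exactly when $\sigma>3/8$.

\begin{lemma}\label{Ell}
Let $g\in\partial\Psi(v)$ and $\|v\|\le\rho$. There is $c\in\ker A$ with $g+c\in\partial\Psi_0(v)$ and
\[
\|c\|+\|v\|_{V_B^\theta}\le C_\rho(1+\|g\|).
\]
If $\sigma\le1/2$, or if $v$ is separated, then $v\in V_B^{2\sigma}$ and $Lv+f_1'(v)=g+c$. If $\sigma\le1/2$, we also have $\|Lv\|+\|f_1'(v)\|\le C_\rho(1+\|g\|)$.
\end{lemma}

\begin{proof}
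If $\ker A=\{0\}$, take $c=0$. Otherwise let $m_0\in D$ be the mean value of $y_0$, and consider the convex function
\[
s\mapsto\inf\{\Psi_0(w)-(g,w):\ w\text{ has mean value }s\}.
\]
At $m_0$ the infimum is attained by $v$, and near $m_0$ it is less than $+\infty$. Hence there is a subgradient $c|\Omega|$ at $m_0$. This means that $\Psi_0(w)\ge\Psi_0(v)+(g+c,w-v)$ for all $w$. Taking for $w$ the constants $m_0\pm\delta_0\in D$ bounds $c$.

Let $\beta_\eps$ be the Yosida approximation of $f_1'$, put $\tilde g=v+g+c$, and let $v_\eps\in V_B^{2\sigma}$ solve
\[
v_\eps+Lv_\eps+\beta_\eps(v_\eps)=\tilde g .
\]
The functionals minimized by $v_\eps$ increase to the strictly convex functional minimized by $v$. Also, $v_\eps$ is bounded in $V$ and $\|v_\eps\|\le\|\tilde g\|$. Hence $v_\eps\to v$ in $H$.

Test the equation by $B^\kappa v_\eps$, where $\kappa=\min\{2\sigma,1\}$. Since $\theta=\sigma+\kappa/2\ge\kappa$, inequality \eqref{angle} gives $\|B^\theta v_\eps\|^2\le C\|\tilde g\|\,\|v_\eps\|_{V_B^\theta}$, which proves the estimate for $v$. If $\sigma\le1/2$, testing by $\beta_\eps(v_\eps)$ gives $\|\beta_\eps(v_\eps)\|\le\|\tilde g\|$, and the weak limit of $\beta_\eps(v_\eps)$ is $f_1'(v)$ by maximal monotonicity. If $v$ is separated, we differentiate $\Psi_0$ at $v$ in the directions of $V\cap L^\infty(\Omega)$ and use (F1).
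\end{proof}

Consequently, if $\sigma\le1/2$ or if $y=S(u)$ is separated, then $y\in L^2(0,T;V_B^{2\sigma})$, and \eqref{state} holds almost everywhere with a unique $\mu=-K\dt y+c\in L^2(0,T;V_A^{2r})$.

Without time regularity of $u$ we have no bound for $\dt y$ in $L^\infty(0,T;H)$. The next lemma replaces it. We extend $y$ by $y_0$ for negative times and define
\[
v_\delta(t)=\Sigma(\delta)y(t-\delta).
\]

\begin{lemma}\label{Slope}
Let $u$ vary in a bounded subset of $L^\infty(0,T;H)$. For $t\le T$ and $0<\delta\le1/2$,
\[
|y(t)-v_\delta(t)|_M\le C\delta,\qquad|\G^0v_\delta(t)|_M\le C\ln(1/\delta).
\]
\end{lemma}

\begin{proof}
On $(-\infty,T)$ we have $\dt y+\G y\ni h$, where $h=\G^0y_0$ for $t<0$ and $h=M^{-1}(u-f_2'(y))$ for $t>0$. Thus $|h|_M\le C_0$, and \eqref{B1} gives $|y(t)-v_\delta(t)|_M\le C_0\delta$ for every $\delta>0$.

Let $\omega(\delta)=\sup_{t\le T}|\G^0v_\delta(t)|_M$. By \eqref{B2} with $v=y_0$, $\omega$ is bounded on $[1/2,1]$. By \eqref{B2} with $w=y(t-\delta)$ and $v=v_{2\delta}(t-\delta)$, we have $\omega(\delta)\le\omega(2\delta)+2C_0$. The claim follows by iteration.
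\end{proof}

\begin{corollary}\label{Cont}
If $\sigma>3/8$, then $S$ maps bounded subsets of $L^\infty(0,T;H)$ to relatively compact subsets of $C(\overline Q)$.
\end{corollary}

\begin{proof}
Let $w_n=v_{2^{-n}}(t)$. Lemmas~\ref{Ell} and~\ref{Slope} give $\|w_n\|_{V_B^\theta}\le Cn$ and $\|w_n-y(t)\|\le C2^{-n}$. For $3/4<\theta'<\theta$, interpolation yields
\[
\|w_{n+1}-w_n\|_{V_B^{\theta'}}\le Cn\,2^{-n(1-\theta'/\theta)},
\]
which is summable. So $y$ is bounded in $L^\infty(0,T;V_B^{\theta'})\cap H^1(0,T;H)$. Now apply (F1) and \cite[Cor.~4]{Simon}.
\end{proof}

\begin{lemma}\label{Thin}
Let $\sigma\le1/2$, and let $\mathcal U$ be bounded in $\X$. For every $\eps>0$ there is a compact interval $I_\eps\subset D$ such that
\[
|\{x\in\Omega:\ S(u)(x,t)\notin I_\eps\}|\le\eps\qquad\text{for all }u\in\mathcal U,\ t\in[0,T].
\]
\end{lemma}

\begin{proof}
For $D=\R$ this is Chebyshev's inequality, so let $D=(-1,1)$. We may assume that $\mathcal U$ is a closed ball. By Proposition~\ref{WP}, the functions $S(u)(t)$ then form a compact subset of $H$. If the assertion were false, one of them, $y_*=y(t_0)$, would have a contact set $Z=\{|y_*|=1\}$ of positive measure. We show that this is impossible.

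If $u\in H^1(0,T;H)$, then $y_*\in\dom\G$, so $f_1'(y_*)\in H$ by Lemma~\ref{Ell}, and $|Z|=0$. It remains to treat $u\in L^\infty(Q)$ under condition \eqref{log}.

Put $\ell=\ln(1/\delta)$ and $\tilde y(s)=\Sigma(s)v_\delta(t_0-\delta)$ for $0\le s\le\delta$. By \eqref{B1} and Lemmas~\ref{Ell} and~\ref{Slope},
\begin{gather*}
M\tilde y'+P\bigl(L\tilde y+f_1'(\tilde y)\bigr)=0,\qquad\|\tilde y'\|+\|L\tilde y\|+\|f_1'(\tilde y)\|\le C\ell,\\
\|\tilde y(\delta)-y_*\|\le C\delta,\qquad\|\tilde y(s)-y_*\|\le C\delta\ell .
\end{gather*}
Along a sequence $\delta\to0$, there are weak limits in $H$:
\[
\frac{\tilde y(\delta)-\tilde y(0)}{\delta\ell}\rightharpoonup z\in H_0,\qquad\frac1{\delta\ell}\int_0^\delta f_1'(\tilde y(s))\,ds\rightharpoonup b .
\]
The corresponding average of $L\tilde y$ tends weakly to zero, because $\tilde y$ is bounded in $H$ and $\ell\to\infty$. Hence $Mz+Pb=0$.

The function $z$ is also the weak limit of $(y_*-\tilde y(0))/(\delta\ell)$. Since $|\tilde y(0)|\le1$, it follows that $y_*z\ge0$ on $Z$.

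Next, the set $\{|\tilde y(s)-y_*|>\sqrt\delta\}$ has measure at most $C\delta\ell^2$. By the Cauchy--Schwarz inequality, the integral of $\ell^{-1}|f_1'(\tilde y(s))|$ over it tends to zero uniformly in $s$. Outside this set, and for small $\delta$, $f_1'(\tilde y(s))$ is bounded on each set $\{|y_*|\le1-\eta\}$, while \eqref{log} gives $y_*f_1'(\tilde y(s))\ge c_0\ell$ on $Z$, with $c_0>0$. Therefore
\[
b=0\quad\text{a.e. in }\Omega\setminus Z,\qquad y_*b\ge c_0\quad\text{a.e. in }Z .
\]
Thus $(Mz,z)=-(b,z)\le0$, whence $z=0$ and $b\in\ker A$. If $|Z|>0$, then $b$ is a nonzero constant. In that case $A$ is the Neumann operator and $y_*=\operatorname{sign}b$ almost everywhere in $\Omega$. This contradicts the fact that $y_*$ and $y_0$ have the same mean value.
\end{proof}

\begin{theorem}\label{GB}
Suppose that $D=\R$ or $\sigma\le1/2$. For every bounded set $\mathcal U\subset\X$ there is a compact interval in $D$ that contains the values of all the states $S(u)$, $u\in\mathcal U$.
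\end{theorem}

\begin{proof}
If $D=\R$ and $\sigma>3/8$, apply Corollary~\ref{Cont}. So let $\sigma\le1/2$. All constants below are uniform for $u\in\mathcal U$.

\step{Step 1. Short times}
Let $0\le a<a'$ with $a'\in D$. We claim that there is $t_1>0$, independent of $t_0$, such that $\|y(t_0)\|_\infty\le a$ implies $\|y(t)\|_\infty\le a'$ for $t_0\le t\le\min\{t_0+t_1,T\}$.

Let $\tilde y$ solve the system from time $t_0$, with initial value $y(t_0)$ and with $f'$ replaced by the bounded Lipschitz function $s\mapsto f'(\max\{-a',\min\{s,a'\}\})$. Lemma~\ref{Mu} bounds its chemical potential by $C(t-t_0)^{\gamma-1}$ in $L^\infty(\Omega)$. Duhamel's formula and (F3) give
\[
\|\tilde y(t)\|_\infty\le a+C(t-t_0)^\gamma .
\]
So the truncation is inactive for a fixed time, and during that time $\tilde y=y$ by uniqueness.

We apply this with $t_0=0$ and some $a_1\in D$, $a_1>\|y_0\|_\infty$. From now on $t_1$ is the resulting time, so that $|y|\le a_1$ up to time $t_1$. We may assume $t_1<T$.

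\step{Step 2. A maximum principle}
Suppose that $y$ is separated on $[0,T']$, where $t_1\le T'\le T$. By Lemma~\ref{Mu}, the number
\[
N=1+\max_{|s|\le a_1}|f'(s)|+\|\mu+u\|_{L^\infty(\Omega\times(t_1,T'))}
\]
is finite. Let $b_+(N)$ be the smallest positive solution of $f'(b)=N$, and $b_-(N)$ the largest negative solution of $f'(b)=-N$. They exist by (A2), and $|b_\pm|>a_1$.

On $(t_1,T')$, test the second equation in \eqref{state} by $(y-b_+)^+$. From \eqref{angle} and $f''\ge-C$ we obtain
\[
\frac\tau2\frac d{dt}\|(y-b_+)^+\|^2\le C\|(y-b_+)^+\|^2 .
\]
Hence $y\le b_+$. In the same way $y\ge b_-$. Both bounds hold on all of $[0,T']$.

We also have $|f'|\le CN$ on $[b_-,b_+]$. Indeed, on $[0,b_+]$ we have $-C(1+b_+)\le f_2'\le f'\le N$. If $D=\R$, then $f(b_+)\le f(0)+Nb_+$ and the coercivity in (A2) give $b_+\le CN$. The interval $[b_-,0]$ is treated likewise.

\step{Step 3. Absorption}
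By Lemma~\ref{Thin} and Step~2,
\[
\|f'(y(t))\|_{p_0}\le C_\eps+C\eps^{1/p_0}N\qquad\text{for }t\le T'.
\]
Lemma~\ref{Mu} with $F=u-f'(y)$ now gives $N\le C_\eps+C\eps^{1/p_0}N$, where $C$ does not depend on $\eps$. Choosing $\eps$ small, we obtain $N\le N_*$, with $N_*$ independent of $T'$ and $u$.

Thus $|y|\le a_*:=\max|b_\pm(N_*)|\in D$ on every interval $[0,T']$ on which $y$ is separated. Step~1 with $a=a_*$ prolongs such an interval by a fixed amount. After finitely many repetitions we reach $T$.
\end{proof}

\section{Differentiability of the control-to-state operator}\label{SecDiff}

In view of Section~\ref{SecCounter}, we allow unbounded coefficients in the linear theory. Let $\psi$ be measurable on $Q$, with
\begin{equation}\label{psi}
\psi\ge-C,\qquad\int_\Omega|\psi(t)|\,v^2\le C\|v\|_V^2\quad\text{for all }v\in V\text{ and a.e. }t .
\end{equation}
The linearized problem is to find $\xi\in L^2(0,T;V_0)\cap C([0,T];H_0)$ such that
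\begin{equation}\label{lin}
\frac d{dt}(M\xi,v)+(B^\sigma\xi,B^\sigma v)+\int_\Omega\psi\xi v=\langle k,v\rangle\quad\forall v\in V_0,\qquad\xi(0)=0 .
\end{equation}
The adjoint problem, in the form used in \cite{CGS}, is to find $p\in L^2(0,T;V_A^{2r})$ and $q\in L^2(0,T;V)$, with $p+\tau q\in H^1(0,T;V^*)$, such that
\begin{equation}\label{adj}
A^{2r}p=q,\qquad-\dt(p+\tau q)+Lq+\psi q=g_2\ \text{ in }V^*,\qquad(p+\tau q)(T)=g_1 .
\end{equation}

\begin{lemma}\label{Linear}
Let $k\in L^2(0,T;V^*)$, $g_1\in H$ and $g_2\in L^2(Q)$. Problems \eqref{lin} and \eqref{adj} are uniquely solvable, and
\begin{gather}
\|\xi\|_{L^2(0,T;V)}\le C\|k\|_{L^2(0,T;V^*)},\qquad
\|q\|_{L^2(0,T;V)}^2+\int_Q\psi^+q^2\le C\bigl(\|g_1\|^2+\|g_2\|_{L^2(Q)}^2\bigr),\label{linest}\\
\int_0^T\langle k,q\rangle\,dt=(g_1,\xi(T))+\int_Qg_2\,\xi .\label{dual}
\end{gather}
The constants in \eqref{linest} depend on $\psi$ only through its lower bound.

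If $\psi\in L^\infty(Q)$ and $k\in L^2(Q)$, there is a unique $\eta$ such that
\begin{equation}\label{linstrong}
\dt\xi+A^{2r}\eta=0,\qquad\tau\dt\xi+L\xi+\psi\xi=\eta+k,\qquad\xi(0)=0 .
\end{equation}
In the space $\mathcal Y=L^2(0,T;V_A^{2r})\times(H^1(0,T;H)\cap L^\infty(0,T;V))$ we then have $\|(\eta,\xi)\|_{\mathcal Y}\le C\|k\|_{L^2(Q)}$, with $C$ depending on $\psi$ only through $\|\psi\|_{L^\infty(Q)}$.
\end{lemma}

\begin{proof}
Apply Lions' theorem \cite{Lions} in the triple $V_0\subset H_0\subset V_0^*$, where $H_0$ carries the norm $|\cdot|_M$. It gives a unique $\xi$, and a unique $q$ solving the backward version of \eqref{lin} with right-hand side $g_2$ and $Mq(T)=Pg_1$. The energy identities give \eqref{linest}, and integration by parts in time gives \eqref{dual}.

Define $W(t)=g_1+\int_t^T(g_2-Lq-\psi q)\,ds\in V^*$. Then $W-Mq$ annihilates $V_0$, so it takes its values in $\ker A$. Thus $p=W-\tau q=Kq+(W-Mq)$ completes a solution of \eqref{adj}. Conversely, any solution of \eqref{adj} has $q\in H_0$ and $P(p+\tau q)=Mq$. It therefore solves the backward problem, and $p+\tau q=W$.

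In the bounded case, $\xi$ is the state for $f=0$, $y_0=0$ and the control $k-\psi\xi\in L^2(Q)$. The last assertion follows from Proposition~\ref{WP}, Lemma~\ref{Ell} and linearity.
\end{proof}

\begin{theorem}\label{Diff}
Suppose that $D=\R$ or $\sigma\le1/2$. The map $u\mapsto(\mu,y)$ is continuously Fr\'echet differentiable from $\X$ to $\mathcal Y$. Its derivative at $\bar u$ maps $k$ to the solution $(\eta,\xi)$ of \eqref{linstrong} with $\psi=f''(S(\bar u))$.
\end{theorem}

\begin{proof}
Let $0<\|k\|_\X\le1$, and let $(\bar\mu,\bar y)$ and $(\mu^k,y^k)$ correspond to $\bar u$ and $\bar u+k$. Their difference solves \eqref{linstrong} with the coefficient
\[
\psi_k=\int_0^1f''\bigl(\bar y+s(y^k-\bar y)\bigr)\,ds .
\]
By Theorem~\ref{GB}, these coefficients are uniformly bounded. By Lemma~\ref{Linear}, the functions $(y^k-\bar y)/\|k\|_{L^2(Q)}$ are bounded in $H^1(0,T;H)\cap L^\infty(0,T;V)$. They therefore lie in a compact subset of $L^2(Q)$.

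As $k\to0$, $\psi_k\to\psi$ in measure. So multiplication by $\psi_k-\psi$ tends to zero strongly on $L^2(Q)$, hence uniformly on compact sets. The remainder $(\mu^k-\bar\mu-\eta,\ y^k-\bar y-\xi)$ solves \eqref{linstrong} with coefficient $\psi$ and with $k$ replaced by $(\psi-\psi_k)(y^k-\bar y)$. Its norm in $\mathcal Y$ is therefore $o(\|k\|_{L^2(Q)})$.

The same argument, applied to the difference of the linearizations at two nearby controls, shows that the derivative is continuous.
\end{proof}

\section{Optimal controls and first-order conditions}\label{SecOpt}

\begin{theorem}
Problem (CP) has a solution.
\end{theorem}

\begin{proof}
The set $\uad$ is weakly compact in $L^2(Q)$. By Proposition~\ref{WP}, $u\mapsto\J(S(u),u)$ is weakly sequentially lower semicontinuous.
\end{proof}

For an optimal control $\bar u$ with state $\bar y$, we put
\begin{equation}\label{data}
\psi=f''(\bar y),\qquad g_1=\alpha_1(\bar y(T)-y_\Omega),\qquad g_2=\alpha_2(\bar y-y_Q).
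\end{equation}

\begin{theorem}\label{NC}
Suppose that $D=\R$ or $\sigma\le1/2$, and let $\bar u$ be optimal. The adjoint problem \eqref{adj} with the data \eqref{data} has a unique solution $(p,q)$, and
\begin{equation}\label{VI}
\int_Q(q+\alpha_3\bar u)(v-\bar u)\ge0\qquad\forall v\in\uad .
\end{equation}
In particular, if $\alpha_3>0$, $\X=L^\infty(Q)$ and $\uad=\{u_a\le u\le u_b\}$ with bounded $u_a$, $u_b$, then
\[
\bar u=\max\{u_a,\min\{u_b,-q/\alpha_3\}\}\quad\text{a.e. in }Q .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{GB}, $\psi$ is bounded, so Lemma~\ref{Linear} applies. Let $k=v-\bar u$. Theorem~\ref{Diff} and optimality give
\[
(g_1,\xi(T))+\int_Qg_2\,\xi+\alpha_3\int_Q\bar uk\ge0 .
\]
By \eqref{dual}, this is \eqref{VI}.
\end{proof}

\begin{remark}
If $D=\R$ and $\sigma>3/8$, then Lemma~\ref{Smooth} is not used, and $A$ may be any of the abstract operators admitted in \cite{CGS}. Moreover, once (GB) is granted, the proofs of Theorems~\ref{Diff} and~\ref{NC} use only the structural assumptions of \cite{CGS} on $A$ and $B$ and the density of $V\cap L^\infty(\Omega)$ in $V$. So the hypothesis $V\subset L^4(\Omega)$ is superfluous in the abstract setting too.
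\end{remark}

In the remaining case the state is continuous by Corollary~\ref{Cont}, and a weaker condition survives. We prove it with Barbu's adapted cost functional \cite{Barbu}.

\begin{theorem}\label{NCweak}
Let $D=(-1,1)$ and $\sigma>1/2$. Let $\bar u$ be optimal, and put $Z=\{|\bar y|=1\}\subset\overline Q$. There is $q\in L^2(0,T;V_0)$ that satisfies \eqref{VI} and $\int_{Q\setminus Z}|\psi|q^2<\infty$, and such that
\begin{equation}\label{adjweak}
\int_0^T\bigl[(Mq,\dt\zeta)+(B^\sigma q,B^\sigma\zeta)\bigr]\,dt+\int_{Q\setminus Z}\psi q\zeta=(g_1,\zeta(T))+\int_Qg_2\,\zeta
\end{equation}
for every $\zeta\in H^1(0,T;H_0)\cap L^2(0,T;V)$ that vanishes at $t=0$ and near $Z$.
\end{theorem}

\begin{proof}
Take an increasing sequence $\vartheta_n\in C_c(-1,1)$ with $0\le\vartheta_n\le1$ and $\vartheta_n=1$ on $[-1+1/n,1-1/n]$. Define $f_{1,n}\in C^2(\R)$ by $f_{1,n}''=\vartheta_nf_1''$ and $f_{1,n}(0)=f_{1,n}'(0)=0$. Then $f_{1,n}$ increases to $f_1$ on $\R$. Let $S_n$ be the state map for $f_n=f_{1,n}+f_2$. The coercivity in (A2) is not used when $\sigma>1/2$, so the preceding results apply to $S_n$.

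The constants in Proposition~\ref{WP}, Lemmas~\ref{Ell} and~\ref{Slope} and Corollary~\ref{Cont} depend on $f_1$ only through its restriction to a fixed compact subinterval of $D$. They are therefore uniform for large $n$. Passing to the limit in \eqref{VIstate} by monotone convergence, we see that $S_n(u_n)\to S(u)$ in $C(\overline Q)$ whenever $u_n\in\uad$ and $u_n\rightharpoonup u$.

Let $u_n$ minimize $\J(S_n(u),u)+\frac12\|u-\bar u\|^2_{L^2(Q)}$ over $\uad$. Along any subsequence with weak limit $u$, comparison with $\bar u$ gives
\[
\J(S(u),u)+\tfrac12\limsup\|u_n-\bar u\|^2_{L^2(Q)}\le\J(\bar y,\bar u).
\]
Hence $u_n\to\bar u$ in $L^2(Q)$, and $y_n=S_n(u_n)\to\bar y$ uniformly. As in Theorem~\ref{NC}, the associated adjoint states satisfy
\[
\int_Q(q_n+\alpha_3u_n+u_n-\bar u)(v-u_n)\ge0\qquad\forall v\in\uad .
\]
They also satisfy the analogue of \eqref{adjweak} with coefficient $f_n''(y_n)$ on all of $Q$. By \eqref{linest}, a subsequence of $q_n$ converges weakly in $L^2(0,T;V_0)$ to some $q$, and $\int_Qf_n''(y_n)^+q_n^2$ is bounded. Since $f_n''(y_n)\to\psi$ uniformly on compact subsets of $\overline Q\setminus Z$, all the assertions follow in the limit.
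\end{proof}

\section{Sharpness of the threshold $\sigma=1/2$}\label{SecCounter}

\begin{theorem}\label{Counter}
Let $\sigma>1/2$, $f=f_{\log}$ and $y_0=0$. For all $\Omega$, $T$, $r$, $\tau$, $A$ and $B$ as in (A1), there are $\bar u\in H^1(0,T;H)\cap L^\infty(Q)$ and $k\in C_c^\infty(Q)$ with the following properties.
\begin{itemize}
\item[(i)] The continuous state $\bar y=S(\bar u)$ attains the value $1$, so (GB) fails.
\item[(ii)] The map $h\mapsto S(\bar u+hk)$ is not differentiable at $h=0$, even in the sense of distributions.
\item[(iii)] Let $\alpha_1=0$ and $\alpha_2=\alpha_3=1$. For suitable $y_Q\in L^2(Q)$ and $h_0>0$, $\bar u$ is the unique optimal control in $\uad=\{\bar u+hk:|h|\le h_0\}$. The adjoint problem \eqref{adj} with the data \eqref{data} has exactly one solution, and this solution violates \eqref{VI}.
\end{itemize}
\end{theorem}

\begin{proof}
We build a state that touches $1$ on a Cantor subset of a segment. This set will be large enough to carry a measure in $V^*$, but small enough for $f''(\bar y)$ to satisfy \eqref{psi}.

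Put $s=2\sigma>1$ and write $x=(x_1,x')\in\R\times\R^2$. Let $U_\rho$ be the ball of radius $\rho$ centered at the origin. After a translation, $\overline U_{4\rho}\subset\Omega$ for some $\rho>0$.

\step{Step 1. The contact set}
Fix $1<s_0<\min\{s,3/2\}$ and a self-similar Cantor set $E\subset[-\rho,\rho]$ of dimension $d\in(3-2s_0,1)$. The natural probability measure $\nu$ on $E_0=E\times\{0\}$ gives mass at most $C\delta^d$ to balls of radius $\delta$. Hence
\[
\iint|x-z|^{2s_0-3}\,d\nu(x)\,d\nu(z)<\infty,
\]
and so $\nu\in H^{-s_0}(\R^3)$ \cite[Ch.~12]{Mattila}. By (F1), $\nu\in V^*$, and its mollifications $\nu_\eps\ge0$ converge to $\nu$ in $V^*$.

Let $d_E$ be a regularized distance from $E$ in $\R$ \cite[Ch.~VI]{Stein}. It is smooth off $E$, comparable to the distance, and $|d_E^{(n)}|\le C_nd_E^{1-n}$. Define
\[
\phi(x_1)=\exp(-\ln^2d_E(x_1)),\qquad\phi_0(t)=\exp(-\ln^2(T/2-t)),
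\]
with $\phi=0$ on $E$ and $\phi_0=0$ for $t\ge T/2$. Both functions are smooth. Since $|\{d_E<\delta\}|\le C\delta^{1-d}$ for small $\delta$, we have $\ln\phi\in L^m_{\rm loc}(\R)$ for every $m<\infty$. The function
\[
w_0(x,t)=|x'|^2+\phi(x_1)+\phi_0(t)
\]
vanishes exactly on $Z=E_0\times[T/2,T]$.

Let $\partial^\alpha$ denote any derivative in the variables $(x_1,t)$ only. Differentiating $\phi$ and $\phi_0$, we find that, on bounded sets and for every $\eta\in(0,1)$,
\begin{equation}\label{flat}
|\partial^\alpha w_0|\le C_{\alpha,\eta}\,w_0^{1-\eta},\qquad\text{whence}\qquad|\partial^\alpha\ln w_0|\le C_{\alpha,\eta}\,|x'|^{-2\eta}.
\end{equation}
Take $\chi\in C_c^\infty(U_{2\rho})$ equal to $1$ near $E_0$, and put $g=\chi\ln w_0$. Then $\partial^\alpha g\in L^\infty(0,T;L^m(\R^3))$ for all $\alpha$ and all $m<\infty$.

\step{Step 2. Approximate inversion of $L$}
We use finite propagation speed, as in \cite{CGT}. Let $G_0\in C^\infty(\R)$ be even and equal to $|\lambda|^{-2s}$ for $|\lambda|\ge1$. Its Fourier transform is continuous, and away from the origin it coincides with a Schwartz function. Multiply this transform by an even cutoff in $C_c^\infty(-\rho,\rho)$ that equals $1$ near $0$, and let $G$ be the inverse transform of the product. Then $G-G_0$ is a Schwartz function. On $\R^3$, set
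\[
Y(t)=G(\sqrt{-\Delta})\,g(t)=\frac1{2\pi}\int_{-\rho}^{\rho}\widehat G(a)\cos(a\sqrt{-\Delta})\,g(t)\,da .
\]
The waves in this integral stay inside $U_{3\rho}$. So $Y(t)$ is supported there, and $Y(t)=G(\sqrt B)g(t)$. As $|\lambda|^{2s}G(\lambda)-1$ decays rapidly, (F1) gives $Y(t)\in V_B^{2\sigma}$ and
\begin{equation}\label{LY}
LY-g\in C^\infty([0,T];L^\infty(\Omega)).
\end{equation}

The function $G(|\cdot|)$ is a symbol of order $-2s$ on $\R^3$, so its kernel is smooth away from the origin. Hence $Y$ is smooth outside $Z$. By Mikhlin's theorem, $\partial^\alpha Y\in L^\infty(0,T;H^{2s,m}(\R^3))$ for $1<m<\infty$. Since $2s>2$, the spatial derivatives of $\partial^\alpha Y$ up to order two are bounded. This is the step that fails for $\sigma\le1/2$.

It follows that $Y$ and $\nabla_{x'}Y$ have smooth traces on $\{x'=0\}$, and that
\[
\widetilde Y=Y-Y|_{x'=0}-x'\cdot\nabla_{x'}Y|_{x'=0}\qquad\text{satisfies}\qquad|\widetilde Y|+|\dt\widetilde Y|\le C_1|x'|^2 .
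\]
Put $w=(C_1+1)w_0-\widetilde Y$. Then $w+Y$ is smooth and, on bounded sets,
\begin{equation}\label{w}
w_0\le w\le(2C_1+1)w_0,\qquad|\dt w|\le C_\eta w_0^{1-\eta}.
\end{equation}

\step{Step 3. The state and its control}
Fix $\chi_2\in C_c^\infty(U_{4\rho}\setminus\overline U_{2\rho})$ with integral $1$. Choose $\chi_1\in C_c^\infty(U_{2\rho}\times(0,T])$ with values in $[0,1]$, equal to $1$ near $Z$, and supported in $\{w<1\}$. Define
\[
\bar y=\chi_1(1-w)-\chi_2\int_\Omega\chi_1(1-w)\,dx,\qquad\bar u=M\dt\bar y+L\bar y+f'(\bar y).
\]
We take the support of $\chi_1$ so close to $Z$ that the second term of $\bar y$ has modulus at most $1/2$. Then $\bar y$ is continuous, has zero mean value, vanishes at $t=0$, and satisfies $-1/2\le\bar y\le1$. It equals $1$ exactly on $Z$. Moreover, $\bar y-Y$ is smooth with compact spatial support in $\Omega$.

Thus $M\dt\bar y$ and, by \eqref{LY}, $L\bar y-g$ belong to $H^1(0,T;H)\cap L^\infty(Q)$. So does $g+f'(\bar y)$. Indeed, this function is smooth off $Z$, and near $Z$ it equals
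\[
\ln(w_0/w)+\ln(2-w)-2c_1(1-w),
\]
to which \eqref{flat} and \eqref{w} apply. Hence $\bar u\in H^1(0,T;H)\cap L^\infty(Q)$ and $\bar y=S(\bar u)$. This proves (i).

We may assume that $\bar u\not\equiv0$ on $\Omega\times(3T/4,T)$. Otherwise, add to $\bar y$ a small nonzero smooth function with zero spatial mean, supported in $(U_{4\rho}\setminus\overline U_{2\rho})\times(3T/4,T)$. By uniqueness, the new control cannot also vanish on that time interval.

\step{Step 4. The coefficient $\psi=f''(\bar y)$}
By \eqref{w}, $|\psi|\le C\psi_0$, where
\[
\psi_0(x)=1+\frac{\mathbf 1_{U_{2\rho}}(x)}{|x'|^2+\phi(x_1)} .
\]
The integral of the last term with respect to $x'$ is at most $C(1+|\ln\phi(x_1)|)$. In particular, $\psi_0\in L^1(\Omega)$. For small $a>0$ and some $m>2$,
\[
H^s(\R^3)\subset H^a(\R;H^{s-a}(\R^2))\subset L^m(\R;L^\infty(\R^2)),
\]
because $s>1$. Since $\ln\phi$ is locally integrable to every power, extension to $\R^3$ and H\"older's inequality give
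\begin{equation}\label{form}
\int_\Omega\psi_0v^2\le C\|v\|_V^2\qquad\forall v\in V .
\end{equation}
Thus \eqref{psi} holds, and the linearized and adjoint problems are uniquely solvable.

\step{Step 5. A one-sided direction}
Consider the bounded linear functional
\[
\Lambda(v)=\int_{T/2}^{3T/4}\langle\nu,v(t)\rangle\,dt\qquad\text{on }L^2(0,T;V).
\]
Every state is at most $1$, and $\bar y=1$ on $Z$. Approximating $\nu$ by $\nu_\eps$, we obtain
\begin{equation}\label{oneside}
\Lambda(S(u)-\bar y)\le0\qquad\forall u\in L^2(Q).
\end{equation}

Choose $\zeta\in C_c^\infty(\Omega\times(T/2,3T/4))$ with zero spatial mean, $\zeta\le0$ near $Z$, and $\Lambda(\zeta)=-1$. For small $h>0$ we have $\bar y+h\zeta=S(\bar u+hk_h)$, where
\[
k_h=M\dt\zeta+L\zeta+\frac{f'(\bar y+h\zeta)-f'(\bar y)}h\in L^2(Q).
\]
Let $k_*=M\dt\zeta+L\zeta+\psi\zeta$, so that $\zeta$ solves \eqref{lin} with right-hand side $k_*$. As $h\to0$, $k_h\to k_*$ almost everywhere. Also $|k_h-k_*|\le C\psi_0$, because $\zeta\le0$ near $Z$ and $f''$ increases on $[0,1)$. By \eqref{form} and the Cauchy--Schwarz inequality,
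\[
\|k_h(t)-k_*(t)\|_{V^*}^2\le C\|k_h(t)-k_*(t)\|_1 .
\]
Hence $k_h\to k_*$ in $L^2(0,T;V^*)$ by dominated convergence.

Take $k\in C_c^\infty(Q)$ close to $k_*$ in $L^2(0,T;V^*)$. Let $y_h=S(\bar u+hk)$, and let $\xi$ solve \eqref{lin} with right-hand side $k$. By \eqref{Lip} and \eqref{linest}, both $\xi$ and $(y_h-\bar y)/h$, for small $h>0$, are close to $\zeta$ in $L^2(0,T;V)$. We can therefore choose $k$ and $h_0>0$ so that
\begin{equation}\label{lift}
\Lambda(\xi)\le-\tfrac12,\qquad\Lambda(y_h-\bar y)\le-\tfrac h2\quad\text{for }0<h\le h_0 .
\end{equation}
Changing $k$ for $t>3T/4$ does not affect \eqref{lift}. By the end of Step~3, we can make such a change so that $\int_Q\bar uk=-1$.

The quotients $(y_h-\bar y)/h$ are bounded in $L^2(0,T;V)$ by \eqref{Lip}. A distributional limit would thus be a weak limit in that space. But $\Lambda$ of the quotient is at most $-1/2$ for $0<h\le h_0$, and it is nonnegative for $h<0$ by \eqref{oneside}. This proves (ii).

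\step{Step 6. Failure of the optimality condition}
Put $g_2=-4\nu_\eps\mathbf 1_{(T/2,3T/4)}$ and $y_Q=\bar y-g_2$. Since $\nu_\eps\to\nu$ in $V^*$, we can fix $\eps$ so small that
\[
\Bigl|\int_Qg_2\,v+4\Lambda(v)\Bigr|\le\tfrac12\qquad\text{for }v=\xi\text{ and for all }v=\frac{y_h-\bar y}h,\ h\ne0 .
\]
Expand the cost and drop the nonnegative quadratic terms. For $|h|\le h_0$, \eqref{oneside} and \eqref{lift} give
\[
\J(y_h,\bar u+hk)-\J(\bar y,\bar u)\ge-h-4\Lambda(y_h-\bar y)-\frac{|h|}2\ge\frac{|h|}2 .
\]
So $\bar u$ is the unique optimal control. On the other hand, \eqref{dual} and \eqref{lift} give
\[
\int_Q(q+\bar u)k=\int_Qg_2\,\xi-1\ge\tfrac12 .
\]
Hence \eqref{VI} fails for $v=\bar u-h_0k$.
\end{proof}

\begin{remark}
Parts (i) and (ii) show that the differentiability theorem of \cite{CGS} is false without (GB), in the control space used there. Part (iii) shows that the restriction on the test functions in Theorem~\ref{NCweak} cannot be removed. The admissible set in (iii) is a segment; we do not claim such an example for the particular set of \cite{CGS}. We also leave open whether the time regularity of the controls can be dropped for singular potentials that violate \eqref{log}.
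\end{remark}

\end{document}
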